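\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\D}{\mathcal D}
\newcommand{\n}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}

\title{Non-solvable groups of isometries of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

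\begin{document}

\begin{abstract}
We classify up to deformation the non-solvable groups of isometries of
Ricci-flat metrics on the K3 manifold. The groups are not assumed to be
holomorphic or saturated. There are $98$ classes, of which $42$ preserve no
complex structure. Exactly $48$ classes are holomorphic and non-symplectic.
This corrects the number $66$ in the classification of Brandhorst and Hofmann,
and with it their total of $4167$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be the smooth manifold underlying a complex K3 surface and let
$L=H^2(Y,\ZZ)$. By Yau's theorem, a finite group of automorphisms of a K3
surface preserves a Ricci-flat metric. Such a metric is hyperk\"ahler, and its
isometries may move the compatible complex structures.

Consider a pair $(g,G)$, where $g$ is a Ricci-flat metric of volume one on $Y$
and $G$ is a group of isometries of $g$. The group $G$ is finite. Its action on
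the $3$-plane of self-dual harmonic forms gives an exact sequence
\[1\to G_s\to G\to\Gamma\to1,\qquad \Gamma\le SO(3).\]
We call $G_s$ the \emph{symplectic part} and $\Gamma$ the \emph{rotation group}.
Two pairs are \emph{deformation equivalent} if, after applying a diffeomorphism
to one of them, they have the same group and their metrics are joined by a path
of invariant Ricci-flat metrics.

The groups with $\Gamma=1$ were determined by Mukai \cite{Mu}, and their
deformation classes by Hashimoto \cite{Ha}. The groups with $\Gamma$ cyclic and
non-trivial are the non-symplectic groups of automorphisms. Extensions of $\A_5$
were studied by Zhang \cite{Zh}, and those of Mukai's maximal groups were
classified by Brandhorst and Hashimoto \cite{BHa}. The main theorem of
Brandhorst and Hofmann \cite{BHo} states that the saturated non-symplectic
groups of automorphisms form $4167$ deformation classes.

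If $\Gamma$ is not cyclic, then $G$ preserves no complex structure. For dihedral
$\Gamma$, Degtyarev, Itenberg and Kharlamov \cite{DIK} proved that the number of
classes is finite, and that the action on $L$ need not determine the class. Farb
and Looijenga \cite{FL} characterized the subgroups of $O(L)$ which come from
isometries and gave an example with polyhedral rotation group.

We extend the classification of \cite{BHo} to arbitrary rotation groups when $G$
is non-solvable.

\begin{theorem}\label{main}
There are exactly $98$ deformation classes of pairs $(g,G)$ with $G$
non-solvable. They are distributed as in Table~\ref{tab}. Two such pairs are
deformation equivalent if and only if the images of their groups in $O(L)$ are
conjugate.
\end{theorem}

\begin{table}[ht]
\caption{Non-solvable deformation classes, by symplectic part and rotation group.}
\label{tab}
\begin{tabular}{lccccccc|c}
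\toprule
$\Gamma\ \backslash\ G_s$&$1$&$C_3$&$\A_5$&$\Sy_5$&$L_2(7)$&$\A_6$&$M_{20}$&total\\
\midrule
trivial       &0&0&1 &2&2&2&1&8\\
cyclic $\ne1$ &0&0&24&6&7&7&4&48\\
dihedral      &0&0&23&2&4&4&3&36\\
icosahedral   &5&1&0 &0&0&0&0&6\\
\bottomrule
\end{tabular}
\end{table}

The Klein four-group is counted as dihedral. The five classes with $G_s=1$ are
families of real dimensions $2,2,2,1,0$. The class with $G_s=C_3$ is a single
metric. The proof describes the action on $L$ in every case.

\begin{corollary}\label{cor}
There are exactly $48$ deformation classes of complex K3 surfaces with a
non-solvable, non-symplectic finite group of automorphisms. Each of them is
invariant under complex conjugation.
\end{corollary}

\begin{remark}
The table in \cite[Appendix A]{BHo} lists $66$ such classes. Its rows
$\Sy_5.\mu_2$, $L_2(7).\mu_2$ and $\A_6.\mu_2$ add up to $12$ for each of the
three groups, and the correct number is $6$. This number can also be read off
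from \cite{BHa}; the conflict seems to have gone unnoticed. Our count confirms
the remaining non-solvable totals.

The tables of \cite{BHo} list a further $4100$ solvable classes. (They thus add
up to $4166$, one less than the stated total.) If the solvable entries are
correct, the number $4167$ must be replaced by $\mathbf{4148}$. We have not
verified those entries. We also do not enumerate the solvable groups with
non-cyclic rotation group, so the classification of all pairs $(g,G)$ remains
incomplete.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{s:pre} collects the results we quote. Apart from these, no computer
calculation is used. Section~\ref{s:symp} treats non-solvable symplectic parts by
means of a hyperbolic reflection group. Section~\ref{s:lat} studies lattices with
an action of $\A_5$, and Section~\ref{s:ico} classifies the icosahedral actions
of this group. Section~\ref{s:end} determines the possible symplectic parts of an
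icosahedral action and completes the proof.

\section{Preliminaries on lattices and periods}\label{s:pre}

\subsection{Lattices}
We write $\disc X=X^\vee/X$ for the discriminant group of a lattice $X$, and
$X(k)$ for $X$ with its form multiplied by $k$. Diagonal lattices are written
$\la a_1,\dots,a_r\ra$. The root lattices $A_r,D_r,E_r$ are positive definite,
and $\Dih_r$ is the dihedral group of order $2r$. We use freely the gluing of
lattices along discriminant forms, and Milgram's formula, by which the
discriminant form of an even lattice determines its signature modulo $8$
\cite{Ni}.

The next lemma follows from the Hermite constants and from Rogers' bound
\cite[Chapter 1, Table 1.2]{CS}.

\begin{lemma}\label{dens}
Let $X$ be a positive definite even lattice of rank $r$ without vectors of norm
$2$. For $r=2,4,6,8$ we have $\det X\ge12,64,192,256$ respectively. For
$5\le r\le16$ we have $\det X>64$.
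\end{lemma}

\subsection{Periods}
Let $\Gr$ be the space of positive definite $3$-planes in $L\otimes\RR$. Let
$\Delta\subset\Gr$ consist of the planes orthogonal to a root, that is, to a
vector of norm $-2$. Let $O^+(L)$ be the group of isometries preserving the
orientation of these planes, so that $O(L)=O^+(L)\times\{\pm1\}$.

\begin{proposition}\label{period}
Deformation classes of pairs $(g,G)$ correspond bijectively to $O(L)$-orbits of
pairs consisting of a finite group $H\le O^+(L)$ and a connected component of
$\Gr^H\setminus\Delta$.
\end{proposition}

\begin{proof}
We use the Torelli theorem in the form of \cite[\S2.1]{FL}. The space
$\Gr\setminus\Delta$ parametrizes the metrics up to diffeomorphisms acting
trivially on $L$. The isometry group of a metric maps isomorphically onto the
stabilizer of its plane in $O^+(L)$, and $O^+(L)$ is the image of the
diffeomorphism group. Marked metrics therefore have no automorphisms, and they
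form a universal family on which $O^+(L)$ acts. Its restriction to a path in
$\Gr^H\setminus\Delta$ is an $H$-equivariantly trivial bundle of manifolds. The
converse follows from continuity of the period map.
\end{proof}

If $\Gamma\neq1$ is cyclic, then $G$ preserves exactly two complex structures
compatible with $g$, and they are conjugate. The invariant K\"ahler classes on a
K3 surface form a convex set. Hence the classes with $\Gamma\ne1$ cyclic are the
holomorphic non-symplectic classes modulo complex conjugation. A holomorphic
class is self-conjugate if one of its metrics has an isometry which normalizes
$G$ and reverses the axis of $\Gamma$.

\subsection{Symplectic groups}
Let $S$ be a symplectic group, $F=L^S$ and $L_S=F^\perp$. The lattice $L_S$ has
no roots. The group $S$ is \emph{saturated} if it contains every isometry of $L$
fixing $F$ pointwise. The symplectic part of a full isometry group is saturated.
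The first three facts below are in \cite[Main Theorem and \S10]{Ha}, and the
fourth is in \cite[Table 1 and \S5]{BHa}.

\begin{enumerate}
\item[(S1)] The non-solvable groups $S$ are $\A_5$, $\Sy_5$, $L_2(7)$, $\A_6$ and
$M_{20}$. All are saturated. For $\A_5$ there is one conjugacy class in $O(L)$,
with $F=U\oplus A_2(10)$.
\item[(S2)] If $F$ has rank at least $6$, then $|S|\le18$. Among these groups,
the only saturated ones of odd order are $1$ and $C_3$.
\item[(S3)] For $S=C_2$ we have $L_S=E_8(-2)$. For $S=C_3$ the lattice $L_S$ has
rank $12$. For $S=C_2^4$ we have $F=U(2)^3\oplus\la-8\ra$.
\item[(S4)] For $S=\Sy_5,L_2(7),\A_6,M_{20}$ there are $2,2,2,1$ conjugacy
classes. They are distinguished by $F$, which has rank $3$. The groups $SO(F)$
are, respectively,
\[\Dih_2,\Dih_2;\qquad \Dih_2,\Dih_4;\qquad \Dih_2,\Dih_4;\qquad \Dih_4.\]
Every isometry of $F$ extends to an isometry of $L$ normalizing $S$. For $\Sy_5$
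we have $\det F=300$.
\end{enumerate}

\section{Non-solvable symplectic part}\label{s:symp}

\begin{proposition}\label{rank3}
The columns $\Sy_5$, $L_2(7)$, $\A_6$ and $M_{20}$ of Table~\ref{tab} are correct.
\end{proposition}

\begin{proof}
Here $\Gr^S$ is a point, and the normalizer of $S$ in $O^+(L)$ is an extension of
$SO(F)$ by $S$. So the classes correspond to the conjugacy classes of subgroups
of $SO(F)$. Besides the trivial subgroup, $\Dih_2$ has three cyclic classes and
one dihedral class, and $\Dih_4$ has four cyclic and three dihedral classes.
\end{proof}

For the rest of this section $S=\A_5$ and $F=U\oplus A_2(10)$. Put
$\rho=e^{\pi i/3}$. We write the elements of $F$ as
$(m,n,x)\in\ZZ^2\times\ZZ[\rho]$, with norm $2q$, where $q=10|x|^2-mn$. Taking
orthogonal complements identifies $\Gr^S$ with the hyperbolic $3$-space of
negative lines in $F\otimes\RR$. The group $\mathcal W=O(F)/\{\pm1\}$ acts on it.

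\begin{lemma}\label{vinberg}
The group $\mathcal W$ is the reflection group of the polyhedron whose faces are
orthogonal to the following vectors.
\[
\begin{array}{c|ccccccc}
\text{face}&1&2&3&4&5&6&7\\ \hline
&(0,0,1-2\rho)&(0,10,1)&(0,0,\rho-1)&(1,-1,0)&(2,4,1)&(3,9,1+\rho)&(5,5,1+\rho)\\
q&30&10&10&1&2&3&5
\end{array}
\]
The edges $13$, $45$, $23$ have angles $\pi/6$, $\pi/4$, $\pi/3$. The other edges
are
\[12,\ 14,\ 15,\ 25,\ 26,\ 34,\ 36,\ 37,\ 47,\ 56,\ 57,\ 67,\]
and have right angles. There is one cusp, $123$. The vertices, and the values of
$q$ on primitive vectors spanning them, are
\[
\begin{array}{c|ccccccccc}
\text{vertex}&125&367&236&134&145&256&347&457&567\\ \hline
q&-2&-2&-3&-1&-10&-5&-6&-15&-10.
\end{array}
\]
\end{lemma}

\begin{proof}
A primitive vector defines a reflection if and only if $q$ divides all its
products with $F$. This forces $q\mid30$. Vinberg's algorithm \cite{Vi}, started
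at $(0,1,0)$, sorts such vectors by $m^2/q$. It yields the seven vectors above,
with $m^2/q=0,0,0,1,2,3,5$. Their Gram matrix gives the stated edges and vertices.
Every edge has two ends among the vertices and the cusp, so the volume is finite
and the algorithm stops. The polyhedron has no non-trivial symmetry preserving
the values of $q$.
\end{proof}

Call a point $\RR v$ \emph{central} if the reflection in $v$ preserves $F$. This
reflection acts on hyperbolic space as the inversion at the point. The central
points of the polyhedron are its vertices other than $236$.

\begin{lemma}\label{central}
Every isometry of $F$ extends to an isometry of $L$ normalizing $S$. The set
$\Delta\cap\Gr^S$ consists of the central points which are not equivalent to
$125$ or $367$.
\end{lemma}

\begin{proof}
Each of the two actions of $\Sy_5$ restricts to $S$. It gives a central point
$\RR v\notin\Delta$, with $v$ primitive and $\det(v^\perp)=300$. Since
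$|\det F|=300$ as well, $|v^2|$ is the square of the divisibility of $v$. As $v$
defines a reflection, $v^2=-4$. The two lattices $v^\perp$ are not isometric, so
we obtain both vertices $125$ and $367$. By (S4), the stabilizers of these two
vertices extend to $L$. They contain the reflections in all faces but the fourth.
That reflection acts trivially on $\disc F$, so it extends too.

If a central point is not in $\Delta$, its inversion extends to a symplectic
isometry. This enlarges $S$ to $\Sy_5$, so the point is equivalent to $125$ or
$367$.

Finally, let $\RR v$ be in $\Delta$ and let $P$ be its plane. The roots orthogonal
to $P$ form a finite root system. None of them lies in $L_S$, so $v$ defines an
$S$-invariant chamber. The corresponding longest element of the Weyl group
commutes with $S$ and fixes $P$. Hence it acts on $F$ as the reflection in $v$.
\end{proof}

\begin{proposition}\label{A5}
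The column $\A_5$ of Table~\ref{tab} is correct.
\end{proposition}

\begin{proof}
By Lemma~\ref{central}, the groups $G$ with $G_s=S$ correspond to the finite
subgroups $\Gamma\le\mathcal W$ which contain no inversion and whose fixed locus
is not contained in $\Delta$. The set $\Delta\cap\Gr^S$ is discrete, so it can
disconnect the fixed locus only if that is a line. The inversions at the deleted
points then centralize $\Gamma$ and permute the segments transitively. So it
suffices to count conjugacy classes of groups $\Gamma\ne1$. We sort them by their
fixed locus.

\emph{A plane.} Faces $2$ and $3$ give conjugate reflections, and there are no
other edges of odd order. This gives $6$ cyclic classes.

\emph{A line.} At a central vertex, each edge is continued by its own image under
the inversion. At $236$ the edge $23$ is continued by its mirror image, and $26$
by an image of $36$. So there are $14$ classes of lines. Their pointwise
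stabilizers are $\Dih_2$ (eleven times), $\Dih_3$, $\Dih_4$ and $\Dih_6$. In these
groups, the subgroups fixing only the line form $1,1,2,3$ cyclic and $1,1,3,4$
dihedral conjugacy classes. No further fusion occurs, because the two kinds of
mirrors in $\Dih_4$, and in $\Dih_6$, have different values of $q$. This gives
$17$ cyclic and $19$ dihedral classes.

\emph{A point.} The point is $125$, $367$ or $236$. Each of the first two
contributes its four-group of rotations. The stabilizer of the third is
$\Dih_3\times C_2$. It contributes itself, its subgroup of rotations and its
cyclic subgroup of order $6$. This gives $1$ cyclic and $4$ dihedral classes.

In total there are $24$ cyclic and $23$ dihedral classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\Gamma$ is cyclic, $G_s$ is non-solvable. So we must show that the $48$
classes found above are self-conjugate. In Proposition~\ref{rank3}, $\Gamma$ lies
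in the dihedral group $SO(F)$, which contains an element normalizing $\Gamma$ and
reversing its axis. In Proposition~\ref{A5} the same holds for the stabilizer of
the vertex $236$ or of a general point of an edge. If $\Gamma$ is generated by a
reflection, take an edge of even order in its face.
\end{proof}

\section{Lattices with an action of the icosahedral group}\label{s:lat}

\emph{From now on we reverse the sign of the form on $L$.} Thus roots have norm
$2$ and period planes are negative definite.

\subsection{Representations}
Put $\varphi=(1+\sqrt5)/2$, $K=\QQ(\sqrt5)\subset\RR$ and $R=\ZZ[\varphi]$. Let
$\varpi=2+\varphi=\sqrt5\,\varphi$, and define $t\colon R\to\ZZ$ by
\[t(x)=\Tr(x/\varpi),\qquad\text{so that}\qquad t(x_0+x_1\varphi)=x_0.\]
The irreducible rational representations of $\A_5$ are
$\mathbf1,\mathbf4,\mathbf5,\mathbf6$. Over $K$ the last is the sum of the
icosahedral representation $V$ and its conjugate. The non-trivial transitive
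signed permutation lattices of rank at most $16$ are
\begin{gather*}
\ZZ^5=\mathbf1+\mathbf4,\quad
\ZZ^6=\mathbf1+\mathbf5,\quad
\ZZ^{10}=\mathbf1+\mathbf4+\mathbf5,\quad
\ZZ^{12}=\mathbf1+\mathbf5+\mathbf6,\quad
\ZZ^{15}=\mathbf1+\mathbf4+2\cdot\mathbf5,\\
\ZZ^6_\pm=\mathbf6,\qquad
\ZZ^{10}_\pm=\mathbf4+\mathbf6,\qquad
\ZZ^{15}_\pm=\mathbf4+\mathbf5+\mathbf6.
\end{gather*}
Those in the first row have no signs. Those in the second come from the axes of
the icosahedron. The simple $\FF_2\A_5$-modules are the trivial module, the
projective reduction of $\mathbf4$, and the natural module $\n=\FF_4^2$ of
$\A_5=SL_2(4)$. In particular, the $\mathbf4$-part of any $\A_5$-lattice splits
off over $\ZZ_2$.

Let $Q\subset V$ be the $R$-lattice spanned by the root system $H_3$, with roots
of norm $2$. Its $R$-dual is $Q^\#=Q+Rf$, where $f$ lies on a threefold axis and
$f\cdot f=3/2$. The group acts trivially on $Q^\#/Q\cong R/2R$. The module
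$Q/2Q^\#\cong\n$ is the only simple quotient of $Q\otimes\ZZ_2$. For an
$R$-lattice $W$ we give $Q\otimes_RW$ the form $t((x\cdot y)(w\cdot w'))$.

\begin{lemma}\label{six}
Let $M$ be an even $\A_5$-lattice of character $d\cdot\mathbf6$. Then
$W=\Hom_{\A_5}(Q,M)$ is an integral $R$-lattice of rank $d$, and
\[M=M(W,J):=Q\otimes W+f\otimes J\]
for a unique subgroup $J\le W/2W$ on which $t(w\cdot w)\equiv0\bmod4$. Every such
pair $(W,J)$ occurs. The composition factors of the $2$-part of $\disc M$ are
$\ell$ copies of $\n$ and $j$ trivial modules, where
\[\ell=v_2(\det W),\qquad j=2d+2\ell-2\dim_{\FF_2}J.\]
\end{lemma}

\begin{proof}
The lattice $W$ is integral because $t$ defines a perfect pairing on $R$. Let $I$
be the image of the augmentation ideal in $\operatorname{End}V$. It lies in
$\Hom_R(Q^\#,Q)$. The sums over $\Dih_5$ and $\Dih_3$ act as zero, so $2\in I$.
For a root $r$, the map $x\mapsto(x\cdot r)r$ is the identity plus a half-turn,
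and so lies in $I$. The translates of these maps span $\Hom_R(Q^\#,Q)$, which
therefore equals $I$. It follows that $IM\subset Q\otimes W$, and hence
$M\subset Q^\#\otimes W$. The lattice $Q\otimes W$ is even, and $f\otimes w$ has
norm $\frac32t(w\cdot w)$. The last assertion follows by counting composition
factors in $(Q^\#\otimes W^\#)/(Q\otimes W)$.
\end{proof}

On the $6$, $10$ and $15$ axes there are vectors $v_i\in Q^\#$ of norms
$\varpi/2$, $3/2$ and $2$. By Schur's lemma, the maps
$x\mapsto(t(x\cdot v_i))_i$ have norms $1$, $5/\varpi$ and $10/\varpi$. Also, the
$\mathbf6$-part of $\ZZ^{12}$ is $\ZZ^6_\pm(2)$. Thus
\begin{equation}\label{norms}
\Hom_{\A_5}(Q,X)\text{ represents }1,\ \varpi,\ 2,\ 2\varpi
\quad\text{for}\quad X=\ZZ^6_\pm,\ \ZZ^{10}_\pm,\ \ZZ^{12},\ \ZZ^{15}_\pm .
\end{equation}

\subsection{The odd primes}
Let $X$ be an even $\A_5$-lattice which is unimodular at all odd primes and has
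character $a\mathbf1+b\mathbf4+c\mathbf5+d\mathbf6$. Put $W=\Hom_{\A_5}(Q,X)$ and
$B=\Hom_{\A_5}(A_4,X)$. We give $B$ the form for which $A_4\otimes B\to X$ is
isometric.

At $3$ and $5$ all blocks have defect at most one. Their indecomposable lattices
are the projective ones and those on the walk around the Brauer tree \cite{Ro}.
Consequently:
\begin{itemize}
\item $X\otimes\ZZ_5$ is an orthogonal sum of unimodular lattices of types $\ZZ$,
$A_5$, $Q$, $A_4\oplus A_4^\vee$, $\ZZ^5(\epsilon)$ and $\ZZ^{10}_\pm(\epsilon)$;
\item $X\otimes\ZZ_3$ is an orthogonal sum of unimodular lattices of types $\ZZ$,
$A_4$, $Q$, $A_5\oplus A_5^\vee$, $\ZZ^6(\epsilon)$ and $A_9(\epsilon)$, where
$A_9\subset\ZZ^{10}$.
\end{itemize}
Here $\epsilon$ is a unit, and the sums of two dual lattices carry the hyperbolic
form. Only the last two types in each list contribute non-unimodular parts to
$X^{\A_5}$, $B$ or $W$. Their contributions are as follows.
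\[
\begin{array}{c|c|c|c|c|l}
\text{prime}&\text{summand}&\text{number}&X^{\A_5}&B&\text{other part}\\ \hline
5&\ZZ^5(\epsilon)&k_5&\la5\epsilon\ra&\la\epsilon\ra&\\
5&\ZZ^{10}_\pm(\epsilon)&k_{10}&&\la5\epsilon\ra&\la\varpi\epsilon\ra\text{ in }W\\
3&\ZZ^6(\epsilon)&k_6&\la6\epsilon\ra&&A_5(\epsilon)\\
3&A_9(\epsilon)&k_9&&\la3\epsilon\ra&\text{rationally }A_5(3\epsilon)
\end{array}
\]
To see the entries, project a basis vector to each isotypic part. We note that
\begin{equation}\label{parity}
b-k_5-k_{10}\quad\text{and}\quad c-k_6-k_9\quad\text{are even and non-negative},
\end{equation}
and that $k_5,k_6\le a$ and $k_{10}\le d$.

\subsection{The prime two}
Let $M$ be the $\mathbf6$-part of $X$ and put $N=M^\perp$.

\begin{lemma}\label{E}
Suppose that $X^{C_5}$ is unimodular at $2$. Then $E=X^{\Dih_5}$ is a sublattice
of $N$ of rank $a+c$, and
\[\disc E\cong(\ZZ/2)^j\oplus(\ZZ/5)^{c+k_5}\qquad\text{with }j\le\min(a+c,2d).\]
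If $X$ is unimodular, then $j$ is the number attached to $M$ in Lemma~\ref{six},
and
\[|\det N|=125^{k_{10}}\,16^\ell\,2^j,\qquad|\det B|=5^{k_{10}}3^{k_9}.\]
\end{lemma}

\begin{proof}
The involution of $\Dih_5/C_5$ acts on $X^{C_5}$. Its eigenlattices are
$E=N^{C_5}$ and $M^{C_5}$, and the latter has rank $2d$. This gives $\disc E$ away
from $5$. At $5$, only the summands $A_5$ and $\ZZ^5(\epsilon)$ contribute. Since
$\n^{C_5}=0$, the $C_5$-invariants of the $2$-part of $\disc M$ count its trivial
composition factors. The determinants now follow from the table.
\end{proof}

Put $R_2=R\otimes\ZZ_2$. Let $\Pi$ be the projective cover of $\FF_4^2$ over
$R_2$. Its character is $V+\mathbf5$, so over $\ZZ_2$ it is
$\mathbf6+2\cdot\mathbf5$. The endomorphism ring of $\Pi$ over $R_2$ is a
symmetric order with Schur elements $60/3$ and $60/5$. Hence it is
\begin{equation}\label{end}
\{(x,y)\in R_2^2\mid x\equiv y\bmod 4\}.
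\end{equation}

\begin{lemma}\label{proj}
Suppose that $X$ is unimodular, $\min(c,d)\le1$ and $\ell\ge2$. Then $\ell=2$ and
$\Pi$ is a direct summand of $X\otimes\ZZ_2$. In particular $c\ge2$.
\end{lemma}

\begin{proof}
Extend scalars to $R_2$. Let $e$ be the central idempotent of $\mathbf6$; then
$4e\in\ZZ_2\A_5$. The module $\Hom(\Pi,\disc M)$ has length $\ell$ and is killed
by $4$. It is a quotient of $\Hom(\Pi,M^\vee)$ and of $\Hom(\Pi,N^\vee)$, which
have ranks $d$ and $c$. So it is cyclic of length $2$.

Therefore there is a map $\psi\colon\Pi\to X$ with $2e\psi(\Pi)\not\subset X$. By
\eqref{end}, the image of $4e$ on $\Pi/2\Pi$ is the socle, which is simple. Thus
$\psi$ is injective modulo $2$. Since $\Pi$ is projective over a group ring,
$\psi$ splits. The Krull--Schmidt theorem gives the assertion over $\ZZ_2$.
\end{proof}

\section{Icosahedral actions of $\A_5$}\label{s:ico}

In this section $G=\Gamma\cong\A_5$. We identify $G$ with $\A_5$ so that the
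period plane is isomorphic to $V\otimes_K\RR$. This identification is unique up
to inner automorphisms. We apply Section~\ref{s:lat} to $X=L$.

The lattice $W$ has signature $(d-1,1)$, its conjugate is positive definite, and
$N$ is positive definite. The space $\Gr^G$ is the hyperbolic space of negative
lines in $W\otimes_R\RR$. It is contained in $\Delta$ if and only if $N$ has a
root. So we must classify the actions for which $N$ has no roots. For these, $E$
has no roots and $B$ does not represent $1$.

\subsection{The character}

\begin{proposition}\label{char}
The character of $L$ is one of the following.
\begin{enumerate}
\item $\mathbf4+3\cdot\mathbf6$, with $B=\la5\ra$.
\item $\mathbf1+\mathbf4+\mathbf5+2\cdot\mathbf6$, with $B=\la15\ra$.
\item $2\cdot\mathbf1+\mathbf4+2\cdot\mathbf5+\mathbf6$, with $B=\la3\ra$ and
$\ell=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=b+c+d$. Then $E$ has rank $22-4m-2d$, and $\det E\le2^j5^{m-d}$. For
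$m=3$ and $d=1,2,3$ the rank is $8,6,4$ and the determinant is at most
$100,80,16$. For $m\le2$ the rank is at least $10$ and the determinant is at most
$20$. All these cases contradict Lemma~\ref{dens}. If $m=5$, then
$(a,b,c,d)=(0,4,0,1)$. By \eqref{parity}, $B$ is unimodular of rank $4$, so it
represents $1$. Hence $m=4$, that is,
\[b+c=4-d,\qquad a+c=6-2d.\]

Suppose that $b=0$, so that $(a,c,d)=(0,2,2)$ or $(1,3,1)$. By \eqref{parity},
$L\otimes\ZZ_3$ has no summand $\ZZ$. In the lattices $Q$, $A_5$, $A_5^\vee$ and
$\ZZ^6$, every $C_3$-invariant vector is a sum over a $C_3$-orbit. So the form on
$L^{C_3}$ is divisible by $3$. Then $L^{C_3}(1/3)$ is even and unimodular of
signature $(5,1)$, which is impossible. Thus $b\ge1$.

\emph{The case $d=3$.} Here $(a,b,c)=(0,1,0)$ and $k_{10}=1$. This is (1).

\emph{The case $d=2$.} Suppose that $(a,b,c)=(2,2,0)$, so $E=L^G$. Since $B$ is
not unimodular, $k_{10}\ge1$. Since $\det E\ge12$, we get $k_5=k_{10}=1$ and
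$j=2$. Both $B$ and $E(1/2)$ have determinant $5$ and do not represent $1$, so
both have Gram matrix $\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$.
Over $\ZZ_5$ we find $B=\la2,10\ra$ and $E=\la4,5\ra$. The unit $\epsilon$ of the
summand $\ZZ^5(\epsilon)$ is then both a non-square and a square, which is absurd.

So $(a,b,c)=(1,1,1)$. Then $j\le2$, and $\ell\le1$ by Lemma~\ref{proj}. If
$k_{10}=0$, then $\det N\le64$. If $k_{10}=1$ and $k_9=0$, then the
$\mathbf4$-part splits off $N$ at every prime, and its complement has rank $6$
and determinant at most $64$. Both contradict Lemma~\ref{dens}. This leaves (2).

\emph{The case $d=1$.} Here $E$ has rank $4$ and $j\le2$. Suppose that
$k_{10}=1$. Then $c+k_5\le2$, and Lemma~\ref{dens} forces $\det E=100$. The binary
lattice $M^{C_5}$ has determinant $-100$, because the $C_5$-invariants of
$\ZZ^{10}_\pm$ form $\la5,5\ra$. So it has a primitive isotropic vector, half of
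which gives a non-zero isotropic element of its discriminant group. Hence $E$ has
index $2$ in an even lattice with discriminant group $(\ZZ/5)^2$.

There is only one such lattice of rank $4$: the maximal order of the definite
quaternion algebra of discriminant $5$, which has class number one. It contains
$A_2$. Every subgroup of index at most $2$ in $A_2$ contains a root, so $E$ has a
root, a contradiction.

Thus $k_{10}=0$. Lemma~\ref{dens} gives $16^\ell2^j>64$, so $\ell\ge2$. By
Lemma~\ref{proj} we have $\ell=2$ and $c\ge2$. As $b\ge1$ and $B\ne\la1\ra$, we
are in case (3).
\end{proof}

\subsection{The lattices}

\begin{proposition}\label{d3}
There are exactly three $G$-lattices $L$ in case \textup{(1)}.
\end{proposition}

\begin{proof}
Here $N=A_4^\vee(5)$, which has no roots, and $\ell=j=0$. The lattice $W$ has
determinant $-\varpi\varphi$, and $\la\varpi\ra$ is a Jordan component at
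$\varpi$. So $W$ agrees with $\la1,\varpi,-\varphi\ra$ at all odd and all real
places. It agrees at $2$ as well, by Hilbert reciprocity and \cite[93:16]{OM}.

The genus has only one class \cite[\S\S102, 104]{OM}. Indeed, $W$ is indefinite at
a real place, its local spinor norms include all units, and $K$ has narrow class
number one. So $W=\la1,\varpi,-\varphi\ra$.

For every $J$ of dimension $3$, the lattice $M(W,J)$ has the same discriminant
form as the $\mathbf6$-part of $\ZZ^{10}_\pm$. This module is absolutely simple,
so $M(W,J)$ glues to $N$, uniquely up to sign. It remains to count the
$O(W)$-orbits of the groups $J$.

The vectors $(\varphi,0,\varphi^{-1})$ and $(0,1,1)$ span a copy of $A_2\otimes R$
with orthogonal complement $\la-3\sqrt5\ra$. Over $R_2$, the lattice $W$ is the
sum of these two. On the second summand modulo $2$, the function $t(w\cdot w)$
takes the values $0,0,1,3$ modulo $4$. On the first it is even, and equals
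$2t(y_1^2+y_1y_2+y_2^2)$ for $(y_1,y_2)\in\FF_4^2$. So the groups $J$ correspond to
the six totally singular planes of a split quadratic form in four variables over
$\FF_2$.

The summand $\FF_4^2$ consists of the classes of the vectors with norm in $2R$.
Hence $O(W)$ acts on it through the orthogonal group of $y_1^2+y_1y_2+y_2^2$ over
$\FF_4$. This group is $\Sy_3$, and it is realized by the Weyl group of $A_2$.

One ruling consists of the invariant plane $\varphi^2\FF_2^2$ and the two
eigenlines over $\FF_4$ of an element of order $3$. The eigenlines are exchanged
by the reflections. Each plane of the other ruling meets $\varphi^2\FF_2^2$ in one
non-zero vector, so these three planes are permuted cyclically. There are thus
three orbits.
\end{proof}

\begin{proposition}\label{d2}
There is exactly one $G$-lattice $L$ in case \textup{(2)}. For it,
$W=\la-\varphi,2\varpi\ra$, and the centralizer of $G$ in $O(L)$ maps onto $O(W)$.
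\end{proposition}

\begin{proof}
The $\mathbf5$-part of $L$ is rationally $A_5(h)$ with $h\mid6$. Since
$B=\la15\ra$, the table shows that $h/15$ is a square in $\QQ_3$. Thus $h=6$. The
parity of the number of factors $\n$ in a discriminant group depends only on the
rational form, so $\ell$ is odd. Hence $\ell=1$, and $W$ has determinant
$-2\sqrt5$ and Jordan component $\la3\varpi\ra$ at $\varpi$.

A binary lattice of this determinant has a skew-adjoint endomorphism $\eta$ with
$\eta^2=2\sqrt5$. The ring $R[\eta]$ is the maximal order of $\QQ(20^{1/4})$ and
has discriminant $-8000$. Its Minkowski bound is less than $11$. The primes of
norm less than $11$ are generated by $2+\eta$, $\eta/(2+\eta)$ and
$\varphi\pm\eta$. So $W$ is free over $R[\eta]$, and $W=\la u,-2\sqrt5u\ra$ for a
unit $u$ with positive conjugate. We may take $u\in\{1,-\varphi\}$, and the Jordan
component gives $u=-\varphi$.

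As $j\le2$, we have $\dim J\ge2$. The congruence
$t(-\varphi x^2+2\varpi y^2)\equiv0\bmod4$ holds only for $x,y\in\FF_2$. So
$J=\FF_2^2$. Consequently $L=M_0\oplus\Lambda$, where
$M_0=M(\la-\varphi\ra,\FF_2)$ is unimodular. The lattice $\Lambda$ is positive
definite, even and unimodular, of character $\mathbf1+\mathbf4+\mathbf5+\mathbf6$.

There is no subrepresentation of dimension $8$, so $\Lambda\ne E_8^2$. Therefore
$\Lambda=D_{16}^+$, and $G$ acts by signed permutations. The possibilities are
\[\ZZ^6\oplus\ZZ^{10}_\pm,\qquad\ZZ^{10}\oplus\ZZ^6_\pm,\qquad
\ZZ\oplus\ZZ^{15}_\pm.\]
In the first two, $N$ contains roots. In the third, every root has a non-zero
projection to $\mathbf6$, so $N$ contains none. The two even unimodular
overlattices of $D_{16}$ are exchanged by changing the sign of the fixed
coordinate. This proves existence and uniqueness.

The argument applies to every vector of norm $-\varphi$ in $W$. So the centralizer
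of $G$ is transitive on these vectors up to sign. It also contains the sign
changes on $M_0$ and on $\Lambda$, and hence maps onto $O(W)$.
\end{proof}

\begin{proposition}\label{d1}
There is exactly one $G$-lattice $L$ in case \textup{(3)}. For it, $L^G$ has Gram
matrix $\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the lattice $M$.} We have $W=\la-4\varphi\ra$, and $j\le2$ forces
$J=W/2W$. So $M=Q^\#\otimes W$, and its discriminant group is $\D=Q/4Q^\#$.

The module $\D$ is a quotient of $\Pi$ and has two composition factors $\n$. So
its endomorphism ring is $R/4R$. It has no trivial quotient, so an invariant
quadratic form on it is determined by its bilinear form. The non-degenerate
invariant forms are therefore classified by
\[(R/4R)^\times/\text{squares}=\{1,-1,\varphi,-\varphi\}.\]
They are the discriminant forms of the lattices $Q^\#\otimes\la4\alpha\ra$ with
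$\alpha$ in this set, whose signatures are $6,-6,0,0$. Each form has four
$G$-automorphisms. The outer automorphism of $G$ acts by Galois conjugation, so it
exchanges the types $\varphi$ and $-\varphi$.

\emph{Step 2: an overlattice of $N$.} By Lemma~\ref{proj}, $L^G$ is unimodular at
$2$. Since $k_5=k_6=1$, its determinant is $15$.

The isotropic submodule $2\D\cong\n$ defines an even overlattice $N'$ of $N$. Up
to sign, $N'$ has the discriminant form of $Q\otimes\la-\varphi\ra$, whose values
on non-zero elements are $0$ and $\pm\frac12$. So $N'$ has index $2$ in a
$G$-invariant even unimodular lattice $\Lambda$. It consists of the vectors having
even product with an invariant class $v\in\Lambda/2\Lambda$, where
$v^2\equiv2\bmod4$. Moreover $\Lambda^G=L^G$.

As before $\Lambda=D_{16}^+$, and now the action is $\ZZ\oplus\ZZ^{15}$ or
$\ZZ^6\oplus\ZZ^{10}$. In the first case, $v$ has even product with twice the
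fixed basis vector, so it has integer coordinates. Its odd coordinates form a
union of orbits, of size $2$ modulo $4$. This is impossible.

In the second case, $\det\Lambda^G=15$ shows that $s=(\frac12,\dots,\frac12)$ lies
in $\Lambda$. This gives the stated Gram matrix. The invariants of
$\Lambda/2\Lambda$ are spanned by $\Lambda^G$ and $v_0=(-1,1^5,0^{10})$. Both $v$
and $v_0$ are orthogonal to $\Lambda^G$ modulo $2$, so $v=v_0$. Thus
\[N'=(D_6\oplus D_{10})+\ZZ s.\]

\emph{Step 3: uniqueness.} The lattice $N$ is the kernel of a map $N'\to\n$. Each
of $D_6$ and $D_{10}$ has one composition factor $\n$ modulo $2$, and each maps
onto $\n$. For $D_6$, take the even binary words modulo the all-one word. For
$D_{10}$, index the coordinates by the edges of the complete graph on five
vertices, and take the even words modulo the cuts and their complements. Neither
kernel contains a root.

So $\Hom_G(N',\n)$ is the sum of two lines over $\FF_4$. The kernel of a map has
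no roots if and only if both components are non-zero. This leaves three
candidates for $N$.

An odd element of $\Sy_5$ acts semilinearly on both lines. It therefore fixes one
candidate and exchanges the other two. The fixed candidate cannot have type
$\pm\varphi$, and at most one of the other two has the type that glues to $M$.
Hence $N$ is unique.

The sign changes on the two blocks of coordinates preserve $N$ and commute with
$G$. A non-trivial one acting trivially on $\disc N$ would extend to a symplectic
involution with coinvariant lattice of rank $6$, $10$ or $16$. This contradicts
(S3). So the sign changes permute the four glue maps transitively.

\emph{Step 4: existence.} It suffices to find a candidate with $\disc N\cong\D$ as
a module. By Milgram's formula it then has type $\pm\varphi$, so it or its twist
by the outer automorphism glues to $M$.

We first make an observation. A lattice of character $\mathbf5$ over $R_2$ whose
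discriminant group is the trivial module $\FF_4$ is of the form
$A_5(\epsilon)\otimes R_2$ with $\epsilon$ a unit. Indeed, the reduction of
$\mathbf5$ has three distinct self-dual composition factors. So an invariant
lattice is determined by the composition factors of its discriminant group, and
their parities determine the valuation of the scale modulo $2$. Applying this to
$\ZZ^{10}$, we see that the $\mathbf5$-part of $N'\otimes\ZZ_2$ is
$A_5\otimes\la1,3\ra$. It is an orthogonal summand with unimodular complement.

Give the self-dual module $\Pi$ a unimodular form over $R_2$, and let $Z$ be its
$\mathbf5$-part. The discriminant group of $Z$ is a self-dual quotient of the
projection of $\Pi$ to $V$, which is $Q\otimes R_2$. By \eqref{end} it has two
factors $\n$. So it is $\D$.

By the observation, the overlattice of $Z$ defined by $2\D$ is
$A_5(\epsilon)\otimes R_2$. We may scale the form to make $\epsilon$ any unit. The
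binary form $\Tr(\epsilon x^2)$ over $\ZZ_2$ is odd and unimodular. Choose
$\epsilon$ so that its determinant is $3$; the form is then $\la1,3\ra$.

Thus $Z$ with its trace form defines a sublattice $N\subset N'$ with $N'/N\cong\n$
and $\disc N\cong\D$. If a component of $N'\to\n$ vanished, then $A_5$ or $A_5(3)$
would be an orthogonal summand of $N\otimes\ZZ_2$. This would give a trivial
quotient of $\D$. So $N$ is one of the three candidates.
\end{proof}

\subsection{Connected components}

\begin{proposition}\label{walls}
For each of these five lattices, the centralizer of $G$ in $O(L)$ is transitive on
the components of $\Gr^G\setminus\Delta$.
\end{proposition}

\begin{proof}
We may assume $d\ge2$. It suffices to show that the reflection in every wall of
codimension one is induced by the centralizer.

Such a wall comes from a root whose projection to $V\otimes W$ is a pure tensor
$x\otimes w$, and the wall is $w^\perp$. The orbit of this root spans a positive
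definite root lattice $\Psi$ which contains $\mathbf6$ exactly once. The group $G$
permutes the components of $\Psi$ transitively. The rank of $\Psi$ is at most
$16$, and for $d=3$ it is $6$ or $10$.

If $-1$ is in the Weyl group of $\Psi$, it gives the required element. Otherwise
$\Psi$ is one of
\[A_r,\quad D_r\ (r\text{ odd}),\quad E_6,\quad A_2^5,\quad A_2^6,\quad A_3^5.\]
The lattice $E_6$ cannot have character $\mathbf6$, since the $3$-part of its
determinant is not a power of $3^6$. The lattice $A_2^5$ cannot contain
$\mathbf6$, since $V$ is irreducible under $\A_4$. On $A_r$ the group acts by
permuting coordinates, with an orbit of length $12$. These remarks settle the case
$d=3$.

Let $d=2$. The lattices $A_r$, $D_r$ and $A_3^5=D_3^5$ lie in signed permutation
lattices, with no composition factor $\n$ in the quotient at $2$. So they contain
the image of one of the maps in \eqref{norms}. For $A_2^6$, the group $\Dih_5$
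acts on a component through a reflection. It fixes no root, as $E$ has none. So it
negates a root, and $\Psi$ contains $\ZZ^6_\pm(2)$.

In every case we may choose $w\in W$ with $w\cdot w\in\{1,2,\varpi,2\varpi\}$. The
reflection in such a vector preserves $W=\la-\varphi,2\varpi\ra$, and
Proposition~\ref{d2} applies.
\end{proof}

\section{The symplectic part of an icosahedral action}\label{s:end}

\begin{proposition}\label{last}
The pairs $(g,G)$ with $\Gamma\cong\A_5$ and $G_s\ne1$ form exactly one deformation
class. It consists of a single metric, and $G=C_3\times\A_5$.
\end{proposition}

\begin{proof}
In Steps 1--3 we replace $G$ by the full isometry group, so that $S=G_s$ is
saturated. The lattice $L^S$ contains $\mathbf6$, so $|S|\le18$ by (S2).

\emph{Step 1: $S\ne C_2^4$.} Otherwise $\Gamma$ acts on
$F'=L^S(1/2)=U^3\oplus\la4\ra$ with character $\mathbf1+\mathbf6$. Let $M'$ be the
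$\mathbf6$-part and $\la k\ra$ its complement. All composition factors of
$\disc M'$ are trivial. By Lemma~\ref{six}, $M'$ is unimodular or equal to
$Q\otimes\la-\varphi\ra$.

In the second case, comparing determinants gives $k=4$, with glue of order $2$.
But the element of order $2$ in $\disc\la4\ra$ has norm $1$, and $\disc M'$ takes
only the values $0$ and $\pm\frac12$. So $M'$ is unimodular. The complement of
$M'(2)$ in $L$ then has rank $16$ and determinant $64$. It is orthogonal to the
period plane, which contradicts Lemma~\ref{dens}.

\emph{Step 2: $G=S\times\A_5$.} For every other group $S$ of order at most $18$,
the group $\Aut S$ has no section $\A_5$. So the last term of the derived series
of $G$ centralizes $S$. It is a perfect central extension of $\A_5$, and we must
exclude $SL_2(5)$.

Let $\iota$ be the central involution of $SL_2(5)$ and put $X=L^\iota$. It acts as
$-1$ on $X^\perp=E_8(2)$. The only faithful irreducible character of $SL_2(5)$ in
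which $C_5$ has a fixed vector has degree $6$ and is quaternionic. So $C_5$ has no
fixed vector on $X^\perp$, and $X^{C_5}$ is unimodular at $2$. Thus Lemma~\ref{E}
applies to $X$.

With $m=b+c+d$, the lattice $E$ has rank $14-4m-2d$ and no roots. For
$(m,d)=(1,1),(2,1),(2,2)$ the rank is $8,4,2$ and the determinant is at most
$4,20,4$. This contradicts Lemma~\ref{dens}.

So $X$ has character $2\cdot\mathbf4+\mathbf6$, and $k_{10}=0$ by \eqref{parity}.
Its $\mathbf6$-part $M$ is unimodular at the odd primes and splits off at $2$.
Hence $\disc M$ is killed by $2$, and $|\det M|\le64$. The complement of $M$ in $L$
again contradicts Lemma~\ref{dens}.

\emph{Step 3: $S\le C_3$.} The coinvariant lattice of an element of $S$ is stable
under $\A_5$. It is orthogonal to the period plane, so it contains at most $d-1$
copies of $\mathbf6$. By Proposition~\ref{char} it cannot have rank $8$. So $|S|$
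is odd, and $S\le C_3$ by (S2).

Suppose that $S=\la z\ra$ has order $3$. Then $L_S$ has rank $12$, and all
multiplicities in it are even. Its character is $2\cdot\mathbf6$ in case (1), or
$2\cdot\mathbf1+2\cdot\mathbf5$ in case (3). The latter is impossible, because the
binary lattice in Proposition~\ref{d1} has no isometry of order $3$.

\emph{Step 4: the count.} Now $z$ acts on $W=\la1,\varpi,-\varphi\ra$ and fixes a
single negative line. The field $K(\sqrt{-3})$ has class number one. So the
coinvariant plane of $z$ is $(A_2\otimes R)(u)$, with $u\in R$ totally positive.
As $z$ acts trivially on $W^\#/W\cong\FF_5$, the discriminant group of this plane
is killed by $1-z$. So $u$ is a unit, and hence a square.

The complement of the plane is $\la-3\sqrt5\ra$, and the glue $R/3R$ is unique up
to sign. Therefore $\la z\ra$ is conjugate in $O(W)$ to the group of order $3$ in
the proof of Proposition~\ref{d3}. The plane defining $J$ must be $z$-invariant,
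so it is $\varphi^2\FF_2^2$ or an eigenline.

Let $Z\subset M$ be the coinvariant lattice of $z$. It has rank $12$ and
determinant $3^6$. Since $\det N=125$ is prime to $3$, the orthogonal complement of
the period plane in $L$ is $Z\oplus N$. For the plane $\varphi^2\FF_2^2$ we have
$Z=\ZZ^6_\pm\otimes A_2$, which has roots.

Conversely, suppose that $Z$ has a root. As $Z\otimes\QQ$ is irreducible under $G$,
the roots span a sublattice of rank $12$ whose determinant is divisible by $3^6$.
Thus $Z=A_2^6$. The stabilizer in $\A_5$ of a component commutes with $z$, so it
acts on the component by $\pm1$. Hence $Z\cong\ZZ^6_\pm\otimes A_2$, and the plane
is invariant under $\Sy_3$.

So the two eigenlines give lattices $Z$ without roots. They are exchanged by a
reflection normalizing $\la z\ra$. This gives exactly one class, and $\Gr^G$ is a
point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
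If $G$ is non-solvable, then either $G_s$ is non-solvable or $\Gamma\cong\A_5$. In
the first case Propositions~\ref{rank3} and~\ref{A5} give $92$ classes. In the
second, Propositions~\ref{char}--\ref{walls} give five classes with $G_s=1$, and
Proposition~\ref{last} gives one more. In every case the normalizer of $G$ in
$O(L)$ was shown to be transitive on the components of $\Gr^G\setminus\Delta$. The
last assertion follows from Proposition~\ref{period}.
\end{proof}

\end{document}
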